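# Phase Diagram of a Nonequilibrium Percolation Model in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lattice model in which a randomly chosen cluster is removed and its sites are scattered over the system, so that the density $\rho$ is conserved. Simulations in two dimensions show a critical region and synchronized stripes between a subcritical and a homogeneous supercritical phase. We prove that in every dimension $d$ the stationary state is subcritical for $\rho<1/(2d+1)$. For every $c>1$ and all sufficiently large $d$, we prove that a random initial state of density $c/(2d)$ stays homogeneous for a time that diverges with the system size. It has a single spanning cluster, whose size we find to leading order. The relative width of the region between the two phases therefore vanishes as $d\to\infty$, and the criterion previously used to locate the homogeneous phase is too large by the factor $e/(e-1)$. The mechanism is that removing large clusters lowers the Dirichlet energy of the local density.

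## I. INTRODUCTION

Slowly driven systems that relax through avalanches can become critical without tuning [1], and the forest-fire model [2] is a standard example. The same ingredients can also produce only small avalanches, or system-wide ones. Which behavior occurs is usually decided by simulation, and for the forest-fire model the answer has changed as the simulated systems have grown [3,4].

Clar, Drossel, Schenk, and Schwabl [5,6] examined this question in a percolation model with conserved density. On the square lattice they found a subcritical phase below $\rho\approx0.408$, a critical region up to $\rho\approx0.435$, and synchronized stripes beyond it. A homogeneous phase with one spanning cluster appears above $\rho^*\approx0.625$. They estimated $\rho^*$ by requiring that the refilled sites percolate by themselves,
$$\frac{P}{1-\rho^*}=\frac{p_c}{1-p_c},\tag{1}$$
where $P$ is the density of the spanning cluster and $p_c$ is the site percolation threshold. They also saw two stripes in three dimensions, and expected a similar phase diagram in higher ones. We know of no published proof of any part of this phase diagram for $d\ge2$.

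The closest rigorous results concern self-destructive percolation [7], in which the infinite cluster is removed once and the lattice is refilled once. Near $p_c$, an arbitrarily small refill does not restore percolation in the plane [8], but it does for bond percolation in high dimensions [9]. Repeated fires have been analyzed in mean-field models [10–12], which have no lattice geometry. On a lattice, every removal creates correlations, and rare regions of low density can shield dense regions from the spanning cluster. Both effects must be controlled for an unlimited number of steps.

In this paper, we do this in high dimensions and determine the asymptotic phase diagram. We borrow three ideas. Crane, Ráth, and Yeo [11] showed that the mean-field forest fire is an independent random graph once the ages are given, and we use a lattice version of this fact. We join large clusters by sprinkling, following Ajtai, Komlós, and Szemerédi [13]. We avoid defective regions with the Lipschitz surfaces of Dirr et al. [14]. The main new ingredients are an energy inequality for removal events and its transfer to the lattice.

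Section II defines the model and states the results, and Sec. III treats the subcritical phase. Section IV analyzes the equations that govern the local density for large $d$. Section V proves the stability of the homogeneous phase, and Sec. VI summarizes what is settled and what is not.

## II. DEFINITION OF THE MODEL

The model lives on the torus $(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$ sites and coordination number $z=2d$. Exactly $M=\lfloor\rho N\rfloor$ sites are occupied, and we call them trees. In one step, a tree is chosen uniformly at random and its nearest-neighbor cluster is removed. If that cluster had $s$ trees, then $s$ sites chosen uniformly among all empty sites become occupied. The stationary mean of $s$ is the mean cluster size $S$.

For $w>0$, let $b(w)$ be the smallest positive solution of $be^{-b}=we^{-w}$. Thus $b(w)=w$ for $w\le1$, and $b(w)<1$ for $w>1$. We write $c^*=b(c)$.

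**Theorem 1.** *For every $d$, every $L\ge3$, and $\rho<1/(z+1)$, each stationary state satisfies*
$$S\le\frac{1-\rho}{1-(z+1)\rho}.$$

**Theorem 2.** *For $c>1$ and $\eta>0$ there is a $d_0$ with the following property. Let $d\ge d_0$ and $\rho=c/(2d)$, and start from a uniformly random configuration. Fix any number $t$. With probability tending to one as $L\to\infty$, before each of the first $t$ steps:*

*(a) the largest cluster contains a fraction $1-c^*/c\pm\eta$ of all trees;*

*(b) every slab of thickness at least $\eta L$ perpendicular to an axis has density $(1\pm\eta)\rho$.*

*At these times, the fraction of trees in the second largest cluster tends to zero in probability.*

The dimension $d_0$ does not depend on $t$, so the lifetime of the homogeneous state diverges with $L$.

Since $p_c\sim1/(2d)$ [15], the homogeneous phase extends down to the percolation threshold to leading order. By Theorem 1, the subcritical phase extends up to the same value. Equation (1) predicts something different. With $P=(c-c^*)/z$ it gives $c-c^*=1$, that is, $c=e/(e-1)\approx1.58$. Theorem 2 shows that the homogeneous state survives even when the density of refilled sites is an arbitrarily small fraction of $p_c$.

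## III. SUBCRITICAL PHASE

Theorem 1 follows by counting clusters. A removal lowers their number by one. A new tree raises it by at least one minus the number of its occupied neighbors.

Each new tree is placed on a uniformly chosen empty site while at most $M$ trees are present. Its expected number of occupied neighbors is therefore at most $zM/(N-M)\le z\rho/(1-\rho)$. Given $s$, the expected change in the number of clusters during one step is at least
$$-1+s\Big(1-\frac{z\rho}{1-\rho}\Big).$$
In a stationary state the mean change is zero, which proves Theorem 1. ∎

Because the number of clusters stays between $0$ and $M$, the same bound holds for the long-time average of the mean of $s$ from any initial state.

## IV. THE LIMITING DYNAMICS

We first describe what to expect for large $d$. Let trees have local density $w/z$, and let the removed cluster have local density $f/z$. A site then has an approximately Poisson number of removed neighbors. Its mean $X$ is the average of $f$ over the neighbors. The remaining density should be $v=we^{-X}$, with $f=w-v$. For constant $w$ the largest solution $f$ gives $v=b(w)$, which is the duality of random graphs [16].

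These equations are derived, with error terms, in Sec. V D. Here we prove two deterministic facts about them.

### A. Removals smooth the density

Let $\bar A$ be a symmetric stochastic matrix on a finite set. We write $\langle g\rangle$ for the uniform average, $\|g\|_p=\langle|g|^p\rangle^{1/p}$, and
$$D(g)=\langle g\,(g-\bar Ag)\rangle$$
for the Dirichlet energy. It is half the mean square difference of $g$ across a step of $\bar A$. Hence $\sqrt D$ is a seminorm, and $D$ does not increase when a 1-Lipschitz function is applied to $g$.

**Lemma 1.** *Let $B\ge1$ and $0\le w,X\le B$. Put $v=we^{-X}$ and $f=w-v$. Then*
$$D(v)+\tfrac12\|f-X\|_2^2\le D(w)+5B\,\|X-\bar Af\|_1 .$$

*Proof.* Put $r=\|X-\bar Af\|_1$. By symmetry of $\bar A$,
$$D(w)-D(v)=\langle(w+v)(f-\bar Af)\rangle\ge\langle(w+v)(f-X)\rangle-2Br .$$
Let $G(X)=X\coth(X/2)$, with $G(0)=2$. Where $X>0$ we have $w+v=f\coth(X/2)$, and so
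$$(w+v)(f-X)\ge(f-X)^2+G(X)(f-X).$$
Where $X=0$, both sides vanish.

Let $\Psi$ be a primitive of $G$. Since $0\le G'\le1$, the function $\Psi$ is convex and
$$G(X)(f-X)\ge\Psi(f)-\Psi(X)-\tfrac12(f-X)^2 .$$
Jensen's inequality and the bound $G\le3B$ on $[0,B]$ give
$$\langle\Psi(f)\rangle\ge\langle\Psi(\bar Af)\rangle\ge\langle\Psi(X)\rangle-3Br .$$
Combining these inequalities proves the lemma. ∎

### B. Homogeneous regions synchronize

All regions receive the same refill $a_t$. A homogeneous region should therefore follow
$$c_{t+1}=b(c_t)+a_{t+1}.\tag{2}$$

**Lemma 2.** *The map $b$ is 1-Lipschitz. For $a_->0$ and $\eta>0$ there is a $T_0$ such that, whenever all $a_t\ge a_-$, any two positive solutions of (2) differ by at most $\eta$ after $T_0$ steps.*

*Proof.* For $w>1$ put $f=w-b(w)$. Then $w=f/(1-e^{-f})$ and $b=f/(e^f-1)$, so
$$w+b=f\coth(f/2)>2,\qquad \frac1w+\frac1b=\frac{2\sinh f}{f}>2 .\tag{3}$$
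Hence $|b'|=(1-1/w)/(1/b-1)<1$, and $b'\to0$ as $w\to\infty$. It follows that $b$ is 1-Lipschitz, and that $|b'|\le1-\gamma$ on $[1+a_-/4,\infty)$ for some $\gamma>0$.

After one step two solutions differ by at most $1$, and their difference never increases. A solution grows by at least $a_-$ per step while it is at most $1$. A value in $(1,1+a_-/2)$ is followed by one above $1+a_-/2$. So each solution reaches $1+a_-/2$ at least once in every $\lceil1/a_-\rceil+2$ steps. At such a step a difference $\Delta$ drops by at least $\gamma\min(\Delta,a_-/4)$. ∎

Equation (3) also explains why the stripes of Ref. [6] are absent from the limiting dynamics. Suppose that $j\ge2$ stripes each gain $a$ per removal, and that the densest has density $w=b(w)+ja$. The second densest then has density $w-a\ge(w+b(w))/2>1$. It percolates as well, whereas the striped state requires it to be subcritical.

## V. SUPERCRITICAL PHASE

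We now prove Theorem 2. We show that a block of the lattice forgets its past and follows Eq. (2), provided its large clusters are removed regularly. We then show that blocks where this works form surfaces that carry the spanning cluster from one removal to the next.

### A. Rounds and blocks

Fix $c>1$. The dimension is large, and $L$ is large compared with $d$. Put $a_-=(c-c^*)/2$, $a_+=c+1$, and
$$\lambda=\ln z,\quad\delta=1/\lambda,\quad J=\lceil\lambda^3\rceil,\quad B=Ja_+,\quad T=\lceil z^{1/100}\rceil,$$
$$\epsilon=z^{-1/12},\quad K_1=z^{1/100},\quad K_2=z^{12}.$$
The letter $C$ denotes constants independent of $d$ and $L$. We write $X\lesssim Y$ for $X\le\lambda^CY$. Unless stated otherwise, $o(1)$ refers to $d\to\infty$.

We cut the torus into cubic *blocks* of side $\ell=\lfloor d^{1/5}\rfloor$ and volume $V=\ell^d$, and put $n=V/z$. Distances between blocks are graph distances on the lattice of blocks. We take $L$ to be a multiple of $\ell$. For other $L$ one uses sides $\ell$ and $\ell+1$. This changes nothing below, since nearby blocks have comparable volumes and any two volumes differ by a factor less than $2^d$.

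We realize the refilling by independent Poisson clocks of rate $1/z$ at the sites. A ring occupies its site, and a cluster is chosen and removed whenever the number of trees reaches $M$. A *round* ends when a cluster of at least $a_-N/z$ trees is removed. The clocks are then replaced by fresh ones starting at time $0$. Round 1 starts from the empty lattice, which produces the uniform initial state. The duration $a_t$ of round $t$ is its *drive*.

A round is *regular* if its net effect is as follows. First all sites ringing in $[0,a_t]$ are occupied. Then a union of clusters is removed, at most one of which lies inside any given block. In Secs. V B–D we assume that the rounds considered are regular and have drives in $[a_-,a_+]$. This is verified in Sec. V E.

Every ring leaves a *mark*. A mark made in round $s$ is alive in rounds $s,\dots,s+J-1$, unless its site is emptied first. Sites with a living mark are *young*, and the other trees are *old*. The *core* in round $t$ is the set of young sites obtained by ignoring the marks made during $[0,\delta]$ in that round. A core site of a block $\Lambda$ is *$K$-large* if its core cluster within $\Lambda$ has at least $K$ sites.

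We use two concentration inequalities.

- A martingale with jumps at most $\gamma$ and total conditional variance at most $\sigma^2$ deviates by $x$ with probability at most $2\exp[-x^2/(2\sigma^2+2\gamma x/3)]$ (Freedman [17]).
- A function of $m$ independent variables, each of which changes it by at most $\gamma$, deviates from its mean by $x$ with probability at most $2\exp[-2x^2/(m\gamma^2)]$ (McDiarmid [18]).

An event is *rare* if its probability is at most $z^C\exp(-V^{1/3})$, conditionally on the history before the rounds it involves. Any factor $e^{O(d)}$ is negligible compared with a fixed positive power of $V$.

The drives are random, and we remove this dependence once and for all. Take a grid of mesh about $\exp(-\sqrt V)$ in $[a_-,a_+]$. It is rare that two rings in the few blocks under consideration fall into one mesh interval. Otherwise each drive can be replaced by a grid value without changing any mark there. All our bounds for fixed drives are at most $\exp(-V^{3/4})$, so they hold for all grid values at once.

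Consider the sites that ring before time $a_+$ in one of $J$ consecutive rounds. Each site does so with probability at most $B/z$, independently. The Chernoff bound and McDiarmid's inequality show that, outside a rare event:

**(C1)** a block contains at most $3Bn$ of these sites, and all but $Vz^{-10}$ of its sites have at most $3B$ of them as neighbors;

**(C2)** the number of bonds leaving the block with both ends among these sites is $\lesssim n/\ell$.

Let $(Ag)(x)=z^{-1}\sum_{y\sim x}g(y)$, and let $A_\Lambda$ be its restriction to a block. Let $\bar A$ be the stochastic matrix obtained from $A_\Lambda$ by adding a diagonal. Then
$$A_\Lambda1\ge\tfrac12,\qquad\|\bar Ag-A_\Lambda g\|_1\le\|g\|_\infty/\ell ,$$
with averages taken over $\Lambda$. For a set $U$, let $\partial U$ be the set of sites of $\Lambda$ that have a neighbor in $U$.

**Lemma 3.** *(a) If $|U|\le e^k$ and $1\le j\le k<L/2$, then $\sum_x(A^j1_U)(x)^2\le(ek/z)^j|U|$.*

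*(b) The set $\{A_\Lambda\psi:|\psi|\le R\}$ contains a net of radius $4Rz^{-1/4}$ in $\|\cdot\|_2$ with at most $\exp(Vz^{-3})$ elements.*

*Proof.* The steps of a closed walk of length $2k$ can be paired into opposite steps. There are therefore at most $(2k-1)!!\,z^k\le(kz)^k$ such walks, and $A^{2k}(x,y)\le A^{2k}(x,x)\le(k/z)^k$.

For (a), apply Jensen's inequality to the spectral measure of $1_U$. The left side divided by $|U|$ is at most $[\,|U|(k/z)^k]^{j/k}$.

For (b), we have $\operatorname{tr}A_\Lambda^{20}\le V(10/z)^{10}$. So at most $CVz^{-5}$ eigenvalues exceed $z^{-1/4}$ in modulus. Cover the ball of radius $R$ in the span of their eigenvectors by balls of radius $Rz^{-1/4}$. The remaining component of $A_\Lambda\psi$ has norm at most $Rz^{-1/4}$. ∎

### B. Merging of large clusters

**Lemma 4.** *Let $\Lambda,\Lambda'$ be blocks at distance at most 2. Outside a rare event, just before the removal there is one cluster that contains all but $\lesssim K^{-1/4}n$ of the $K$-large sites of $\Lambda$ and $\Lambda'$, for both $K=K_1$ and $K=K_2$.*

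*Proof.* We condition on the core and use the independent marks made during $[0,\delta]$. Put $k=\lfloor d^{4/5}\rfloor$.

*Step 1: large clusters grow to size $e^k$.* Discard the core sites adjacent to a site with more than $3B$ core neighbors. By (C1) there are at most $nz^{-8}$ of them. For a union $U$ of core clusters of size at least $K$, let $U^\circ$ be its undiscarded part. Put
$$g_U=\frac z{3B}A_\Lambda1_{U^\circ}\le1_{\partial U},\qquad\Omega(U,W)=\langle g_U\,A_\Lambda^{58}g_W\rangle .$$

Split the marks from $[0,\delta/2]$ into independent sets $\sigma_1,\dots,\sigma_{59}$, each of duration $\delta'=\delta/118$. For fixed disjoint $U$ and $W$ define
$$Q_0=\partial U,\qquad Q_i=\partial(\sigma_i\cap Q_{i-1}),\qquad\Omega_i=\langle1_{Q_i}A_\Lambda^{58-i}g_W\rangle .$$
Then $\Omega_0\ge\Omega(U,W)$.

Given $Q_{i-1}$, a site $x$ lies in $Q_i$ with probability at least $(\delta'/2)A_\Lambda1_{Q_{i-1}}(x)$. The conditional mean of $\Omega_i$ is thus at least $\delta'\Omega_{i-1}/2$. Marking one site changes $\Omega_i$ by at most $1/n$, and a site is marked with probability at most $\delta'/z$. By Freedman's inequality, $\Omega_i\ge\delta'\Omega_{i-1}/4$ except with probability $2\exp(-\delta'\Omega_{i-1}^2n/C)$.

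The set $Q_{58}\cap\partial W$ has at least $\Omega_{58}V$ sites, and a mark of $\sigma_{59}$ in it joins $U$ to $W$. So $U$ and $W$ are joined except with probability $C\exp(-\Omega(U,W)^2n/\lambda^C)$. There are at most $3^{3Bn/K}$ pairs. Outside a rare event, therefore, every pair that is not joined has $\Omega\lesssim K^{-1/2}$.

Now consider the clusters, within $\Lambda$, of the core together with these marks. Keep those with at most $e^k$ sites. Let $U_1,U_2,\dots$ be their sets of $K$-large sites, and write $\sum_i|U_i^\circ|=mn$. Assign each $U_i$ to $U$ or to $W$ by a fair coin. The resulting pair is never joined, and
$$\mathbb E\,\Omega(U,W)=\frac14\Big\|\sum_iA_\Lambda^{29}g_{U_i}\Big\|_2^2-\frac14\sum_i\|A_\Lambda^{29}g_{U_i}\|_2^2 .$$
Because $A_\Lambda1\ge1/2$, the first norm is at least $2^{-30}m/(3B)$. By Lemma 3(a) with $j=30$, the last sum is at most $Cmz^{-5}$. Hence either $m\le z^{-4}$, or some assignment has $m^2\lesssim\Omega\lesssim K^{-1/2}$. In both cases $m\lesssim K^{-1/4}$.

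*Step 2: clusters larger than $e^k$ merge.* Let $\Pi$ be the smallest box containing both blocks. Its sides are at most $3\ell$ and its volume is at most $4V$. Let $U,W$ be disjoint unions of the clusters larger than $e^k$ from Step 1, each with at least $z^{-4}n$ sites.

Apply McDiarmid's inequality to the distance from a uniform site of $\Pi$ to $U$, and likewise to $W$. It shows that at least half the sites of $\Pi$ are within distance $r=\lceil C\ell\sqrt{d\lambda}\rceil$ of both sets. We can thus find $Vz^{-2r-2}$ disjoint paths in $\Pi$ from $U$ to $W$, each with at most $2r+1$ sites.

Each path is completely marked during $(\delta/2,\delta]$ with probability at least $(\delta/4z)^{2r+1}$. All of them fail with probability at most $\exp(-Ve^{-Cr\lambda})$. There are at most $3^{2Ve^{-k}}$ pairs, and $r\lambda\lesssim d^{7/10}$ is much smaller than $k$. So outside a rare event all such pairs are joined. Consequently one cluster contains all but $3z^{-4}n$ sites of the clusters larger than $e^k$. ∎

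We call a block *active* if it has at least $z^{-1/1000}n$ sites that are $K_1$-large. We call it *swept* if, for both values of $K$, the number of $K$-large sites surviving the removal obeys the bound of Lemma 4.

Since $K_1^{-1/4}=z^{-1/400}$, Lemma 4 assigns to an active block a unique *main cluster*, which contains most of its $K_1$-large sites. Active blocks within distance 2 have the same main cluster. Removing it sweeps every block within distance 2.

### C. Ages of the trees

**Lemma 5.** *Outside a rare event the following holds. If $\Lambda$ is swept in round $t$, then $\lesssim z^{-2}n$ of its sites remain occupied from round $t-J+1$ until after the removal in round $t$.*

*Proof.* For $x\in\Lambda$, start with $\Delta=\{x\}$. In each of the rounds $t-J+2,\dots,t-1$, add to $\Delta$ the sites of $\partial\Delta$ that ring before time $a_-$.

While $|\Delta|\le2z^{13}$, Lemma 3(a) with $j=1$ and the Cauchy–Schwarz inequality give $|\partial\Delta\setminus\Delta|\ge z|\Delta|/(C\lambda)$. So in every period of $C\lambda$ rounds, $|\Delta|$ doubles with conditional probability at least $1/2$. There are at least $\lambda^2/C$ periods, and $O(\lambda)$ doublings suffice. The final set therefore has more than $z^{13}+1$ sites, except with probability at most $z^{-11}$.

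Each clock influences at most $z^{J+1}=e^{o(d)}$ starting points. By McDiarmid's inequality, outside a rare event at most $Vz^{-10}$ starting points are exceptions.

If $x$ remains occupied, then so does all of $\Delta$, which belongs to its cluster. The set $\Delta\setminus\{x\}$ lies in the core of round $t$ and has at most $z$ components, each adjacent to $x$. If $x$ is not an exception, it therefore has a surviving $K_2$-large neighbor. Since $\Lambda$ is swept, the number of such $x$ is $\lesssim z\cdot z^{-3}n$. ∎

Suppose that $\Lambda$ and its $2d$ neighboring blocks were swept in round $t-1$, or that $t\le J$. Then each of them has $\lesssim z^{-2}n$ old trees in round $t$.

Consider a cluster of young sites within $\Lambda$ that is removed in round $t$. With at most one exception, it touches an old tree or a tree outside $\Lambda$. By (C2), the removed young sites of $\Lambda$ are therefore exactly the young clusters meeting some set $R_t$ of *roots* with
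$$|R_t|\lesssim nz^{-1/5}.\tag{4}$$

### D. Evolution of one block

The roots depend on the entire system. They are few enough, however, that we can treat all possible roots simultaneously.

Fix a window of at most $T$ rounds, and condition on the living marks in $\Lambda$ at its beginning. Fix grid values for the drives, and root sets obeying (4). In each round, add the new marks and remove the young clusters of $\Lambda$ that meet the roots. The number of these *block processes* is at most $\exp(nz^{-0.18})$. Whenever (4) holds throughout the window, the young sites of the real system follow one of them.

We carry out each removal by exploration. First the roots are revealed, and then every neighbor of a site found to be young. Let $Z_t$ be the set revealed in round $t$. Let $I_{s,t}(x)$ indicate that $x$ was not revealed in rounds $s,\dots,t-1$.

Marks that have not been revealed are independent. So once the initial marks have expired, and conditionally on everything revealed so far, the sites are independently young in round $t$ with probabilities $1-e^{-u_t(x)/z}$, where
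$$u_t=\sum_{s=t-J+1}^ta_sI_{s,t}\le B .$$
We define
$$X_t=A_\Lambda(u_t1_{Z_t}),\qquad\Phi_{s,t}=X_s+\dots+X_{t-1},$$
$$w_t=\sum_{s=t-J+1}^ta_se^{-\Phi_{s,t}},\qquad v_t=w_te^{-X_t},\qquad f_t=w_t-v_t .$$
We use $w_t$ only after the first $2J$ rounds of the window. If the window starts with round 1, no delay is needed, and we put $a_s=0$ for $s\le0$.

**Lemma 6.** *Outside a rare event, all block processes satisfy $\|A_\Lambda(I_{s,t}-e^{-\Phi_{s,t}})\|_1\lesssim\epsilon$ whenever $0\le t-s\le J$ and the initial marks have expired by round $s$.*

*Proof.* Fix a block process and two functions $g,\Phi'$ with $|g|\le1$ and $\Phi'\ge0$. Follow the exploration through rounds $s,\dots,t-1$, one site at a time. Let $\Phi(x)$ be the sum of $u(y)/z$ over the neighbors $y$ of $x$ revealed so far. Let $I(x)$ indicate that none of them was found young.

A revealed site $y$ fails to be young with conditional probability $e^{-u(y)/z}$. Hence $I(x)e^{\Phi(x)}$ is a martingale. Stop it when $\Phi(x)\ge\Phi'(x)$, and form the sum
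$$\sum_xg(x)\,I(x)\,e^{\Phi(x)-\Phi'(x)}$$
of the stopped martingales.

This sum makes at most $(J+1)V$ steps. A step has size at most $z$. It has size at most $2B$ unless the revealed site is young, which has probability at most $B/z$. The total conditional variance is thus $\lesssim zV$. By Freedman's inequality, the sum stays within $\epsilon V$ of its initial value $\sum_xge^{-\Phi'}$, except with probability $2\exp(-\epsilon^2n/\lambda^C)$.

Since $\epsilon^2=z^{-1/6}$, we can take a union bound over all block processes and over two nets from Lemma 3(b). We let $g$ range over the net with $R=1$. We take $\Phi'=|\Phi''|+2z^{-1/6}$, with $\Phi''$ in the net with $R=(J+1)B$.

Choose $\Phi''$ closest to the final value $\Phi=\Phi_{s,t}$. By Chebyshev's inequality, $|\Phi-\Phi''|\le z^{-1/6}$ except on a fraction $\lesssim z^{-1/6}$ of the sites. At all other sites the martingale was never stopped, and $\Phi'-\Phi\le3z^{-1/6}$. It follows that $|\langle g(I-e^{-\Phi})\rangle|\lesssim\epsilon$.

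Finally, choose $g$ closest to $A_\Lambda\psi$, where $\psi$ is the sign of $A_\Lambda(I-e^{-\Phi})$. The functions $I$ and $I_{s,t}$ differ only at roots, so the lemma follows. ∎

Summing Lemma 6 over $s$ with weights $a_s$ gives the equation anticipated in Sec. IV:
$$\|X_t-\bar Af_t\|_1\lesssim\epsilon.\tag{5}$$
By definition we also have
$$w_{t+1}=v_t+a_{t+1}-\omega_t,\qquad\omega_t=a_{t-J+1}\,e^{-\Phi_{t-J+1,t+1}} .\tag{6}$$

Conditional independence and Freedman's inequality determine three counts, again for all block processes outside a rare event. Up to errors $\lesssim\epsilon n$, there are $n\langle w_t\rangle$ young sites before the removal and $n\langle v_t\rangle$ after it. To the same accuracy, $n\langle\omega_t\rangle$ sites carry a mark that then expires.

The next lemma shows that a smooth density above $1$ forces large clusters to be present.

**Lemma 7.** *Let $\bar w$ be $w_t$ or $v_t$. Let $mn$ be the number of $K_1$-large sites before or after the removal, respectively. Put $q=(1-\delta)(\bar w-\delta)_+$. Outside a rare event, all block processes satisfy*
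$$\langle(q-1)_+^3\rangle\lesssim D(\bar w)+m+z^{-1/100}.$$

*Proof.* Given what has been revealed, the core is an independent configuration. Its intensity $u^\circ$ is obtained from $u_t$ or $u_t1_{Z_t^c}$ by replacing $a_t$ with $a_t-\delta$. The same replacement turns $\bar w$ into a function $w^\circ\ge(\bar w-\delta)_+$.

Put $h=z^{-1/50}$. Choose, as a function of what has been revealed, a set $\Theta\subset\Lambda$ with
$$|\Theta|\le3hV,\qquad\|A_\Lambda(u^\circ(1_\Theta-h))\|_1\lesssim z^{-1/2}.$$
A second-moment calculation shows that an independent random set of density $h$ has these properties with positive probability, so such a set exists.

Explore the union $F$ of the core clusters that meet $\Theta$, without removing it. Put $Y=A_\Lambda(u^\circ1_{\Theta\cup\partial F})$. Outside a rare event, $\Theta$ contains $\lesssim(h+\epsilon)n$ core sites. Hence $|F|\lesssim(K_1h+m)n$, and
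$$\langle Y\rangle\lesssim z^{-1/100}+m .$$

The proof of Lemma 6 applies unchanged when this exploration is appended. Up to errors $\lesssim\epsilon$ in $\|\cdot\|_1$, we obtain
$$Y\ge A_\Lambda(u^\circ1_{\partial F})\approx\bar A\big(w^\circ(1-e^{-Y})\big),\qquad Y\ge A_\Lambda(u^\circ1_\Theta)\approx h\bar Aw^\circ .$$
Take the convex combination with weights $1-\delta$ and $\delta$. This gives $\bar A\varphi\le Y+r$, where $r\ge0$, $\|r\|_1\lesssim\epsilon$, and
$$\varphi=q(1-e^{-Y})+\delta hq .$$

Let $g=(q-1)_+$. On the support of $g$ we have $\varphi\ge\delta h$ and $Y/\varphi\le(1+Y)/q$. The elementary inequality $2g_xg_y\le g_x^2\varphi_y/\varphi_x+g_y^2\varphi_x/\varphi_y$ yields
$$\langle g^2\rangle-D(g)=\langle g\bar Ag\rangle\le\Big\langle\frac{g^2\bar A\varphi}{\varphi}\Big\rangle\le\Big\langle\frac{g^2}q\Big\rangle+B^2\langle Y\rangle+\frac{B^2\|r\|_1}{\delta h}.$$
Now $g^2-g^2/q=g^3/q\ge g^3/B$, while $D(g)\le D(\bar w)$ and $\epsilon/h\le z^{-1/100}$. This proves the lemma. ∎

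We say that $\Lambda$ *fails* in round $t$ if one of the following exceptional events occurs:

- an event concerning only the clocks (close rings, (C1), (C2), or Lemma 5), in a block within distance 2 of $\Lambda$ during the last $2T$ rounds;
- an exceptional event from the proof of Lemma 4, for $\Lambda$ in round $t$;
- an exceptional event of this subsection, for the window of $\min(T,t)$ rounds ending at $t$.

Let $c_t$ solve Eq. (2) with the actual drives and with $c_1=a_1$.

**Proposition 8.** *Let $\eta>0$ and let $d$ be large. Suppose that $\Lambda$ does not fail in round $t$, and that $\Lambda$ and its neighboring blocks were swept in each of the preceding $\min(T,t-1)$ rounds. Then:*

*(i) before the removal, $\Lambda$ contains $(c_t\pm\eta)n$ trees;*

*(ii) if $c_t\ge1+2\eta$, then $\Lambda$ is active;*

*(iii) if the removal sweeps $\Lambda$, then $(b(c_t)\pm\eta)n$ trees remain.*

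*Proof.* Equation (4) holds throughout the window, so the results above apply. Lemma 5 bounds the number of expiring marks, which gives $\langle\omega_s\rangle\lesssim\epsilon$ for $s<t$. Lemma 1 and Eqs. (5) and (6) then yield
$$D(w_{s+1})+\tfrac12\|f_s-X_s\|_2^2\le D(w_s)+\lambda^C\epsilon .\tag{7}$$

Suppose first that $t>T$. Since $D\le B^2$ and $T\epsilon\le T^{-1}$, the sum of $\|f_s-X_s\|_2^2$ over the window is $\lesssim1$. The first half of the window therefore contains $J$ consecutive rounds in which $\|f_s-X_s\|_2^2\lesssim1/T$. In these rounds, (5) gives $\|X_s-\bar AX_s\|_1\lesssim T^{-1/2}$.

For any $\Phi\ge0$, Jensen's inequality implies
$$D(e^{-\Phi})\le\langle e^{-\Phi}(e^{-\Phi}-e^{-\bar A\Phi})\rangle\le\|\Phi-\bar A\Phi\|_1 .$$
Apply this to each term in the definition of $w$. It shows that $D(w)\lesssim T^{-1/2}$ at the end of these $J$ rounds. By (7) and Lemma 1, in all later rounds of the window
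$$D(w_s)+D(v_s)+\|f_s-X_s\|_2^2\lesssim T^{-1/2}.\tag{8}$$
If $t\le T$, then $D(w_1)=0$, and (8) holds from the start.

In each of these rounds in which $\Lambda$ is swept, Lemma 7 gives $\langle(v_s-1)_+\rangle=o(1)$. Let $\chi(x)=x-\ln x$. Then $\chi(b(w))=\chi(w)$, and
$$\chi(v_s)=\chi(w_s)+X_s-f_s .$$
We have $|\chi'(x)|\ge1-x$ on $(0,1]$, and $\chi(x)-1\le(x-1)^2/2$ for $x\ge1$. These bounds imply
$$|v_s-b(w_s)|\le2(v_s-1)_++\sqrt{2|X_s-f_s|}.$$
Hence $\|v_s-b(w_s)\|_1=o(1)$. By (6), $w_s$ satisfies Eq. (2) up to an error $o(1)$ in $\|\cdot\|_1$.

Apply Lemma 2 at each site over the last $T_0$ rounds, or use $w_1=c_1$ if $t\le T_0$. The errors only add up, because $b$ is 1-Lipschitz. We obtain $\|w_t-c_t\|_1\le\eta/2$.

Old trees are negligible, so (i) and (iii) follow from the counts after Eq. (6). Under the hypothesis of (ii), $w_t\ge1+\eta$ on at least half of $\Lambda$. Lemma 7 and (8) then force $m\ge\lambda^{-C}$, so $\Lambda$ is active. ∎

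For $t>T$, nothing was assumed about the density of the block before the window. A block that has become very dense or very sparse is therefore repaired once it and its neighbors are swept for $T$ rounds.

### E. Stability of the homogeneous state

Group the rounds into *epochs* of length $T$, and consider a fixed number of epochs. A pair consisting of a block and an epoch is *closed* if the block fails during that epoch. Otherwise it is *open*.

Any $m$ given pairs are all closed with probability at most
$$p^m,\qquad p=\exp(-V^{1/4}).\tag{9}$$
To see this, choose for each pair a round and one of the three kinds of exceptional event, which can be done in $(3T)^m$ ways. Each event is decided by the state at the beginning of a window of at most $2T$ rounds, and by the clocks within distance 3 of its block during that window. We can select $mz^{-C}$ events of one kind such that any two have either disjoint windows, or the same window and disjoint clocks. Conditioning on them successively gives (9).

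Write a block as $(i,y)$, where $i$ is its first coordinate, called its level. Denote epochs by $\tau$. The following is the construction of Ref. [14], adapted to our dependent variables.

**Lemma 9.** *With probability tending to one as $L\to\infty$, there is for each level $i$ a function $H_i(y,\tau)\ge i$ with these properties.*

*(a) The block $(H_i(y,\tau),y)$ is open in epoch $\tau$.*

*(b) $H_i$ changes by at most one under a unit change of $y$ or $\tau$.*

*(c) For all $i$ and $\tau$, $H_i(y,\tau)=i$ except for a fraction $4^{-d}$ of the values of $y$.*

*Moreover, $H_i(y,\tau)-i$ is bounded in probability, uniformly in $L$.*

*Proof.* Consider self-avoiding paths that start at level $i-1$ and never go below it. A step either goes up one level onto a closed pair, or goes down one level while making a unit change of $(y,\tau)$. Let $H_i(y,\tau)-1$ be the highest level that such a path reaches above $(y,\tau)$. If these levels are finite, (a) and (b) hold, since otherwise a path could be extended.

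A path with $j$ upward steps has at most $2j$ steps. By (9), the expected number of such paths with a given starting point, or ending above a given $(y,\tau)$, is at most $(z^3p)^j$. This gives the last assertion. It also shows that, with probability tending to one, no path has $R=\lceil\ln L\rceil$ upward steps.

Shorter paths that end above points more than $4R$ apart are disjoint. So $m$ mutually distant points all have $H_i>i$ through such paths with probability at most $(2z^3p)^m$. Split the values of $y$ into classes of mutually distant points, each with at least $\sqrt L$ elements. A union bound over subsets of each class proves (c). ∎

Call $(H_i(y,\tau),y)$ a *surface block* in epoch $\tau$. By (b), each surface is connected by steps of length at most 2. By (c), the surfaces $H_i$ and $H_{i+1}$ contain adjacent blocks. So all surface blocks of an epoch are connected in this sense.

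*Proof of Theorem 2.* Take $\eta$ small compared with $c-1$ and $a_-$. We show by induction on $t$ that, with probability tending to one as $L\to\infty$:

- round $t$ is regular and has a drive in $[a_-,a_+]$;
- all surface blocks are active and have a common main cluster $\Gamma_t$, which is removed;
- the number of trees removed is $(c-c^*\pm C\eta)N/z$.

Assume this for all earlier rounds. Let $a$ be the time at which the number of trees first reaches $M$ in round $t$. By the law of large numbers, $a=c\pm\eta$ if $t=1$, and $a=c-c^*\pm C\eta$ otherwise. Thus $a$ lies well inside $[a_-,a_+]$.

Let $\Lambda$ be a surface block. By Lemma 9(b), in each of the preceding $\min(T,t-1)$ rounds some surface block lay within distance 1 of $\Lambda$. Its main cluster was removed, so $\Lambda$ and its neighbors were swept. Proposition 8 therefore applies with drive $a$, and each surface block holds $(c_t\pm\eta)n$ trees.

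By Lemma 9(c), the other blocks hold a negligible number of trees even if they are full. Conservation of density now gives
$$|c_t-c|\le2\eta .$$
By Proposition 8(ii), all surface blocks are active, and by Lemma 4 they share a main cluster $\Gamma_t$. Applying Proposition 8(iii) to the removal of $\Gamma_t$ alone gives
$$|\Gamma_t|=(c-c^*\pm C\eta)N/z .$$

It remains to control the steps in which another cluster is chosen. View the configuration at time $a$ from a uniformly chosen site, and take a subsequential local limit as $L\to\infty$. The limit is translation invariant. The trees added in this round form a uniform subset of the previously empty sites, with density bounded below. So in the limit every site has positive conditional probability of being occupied, given all other sites. Such a process on $\mathbb Z^d$ has at most one infinite cluster [19,20].

By Lemma 9, the distance from the chosen site to $\Gamma_t$ is bounded in probability. The infinite cluster of the limit is therefore the limit of $\Gamma_t$. Consequently, the cluster of a uniformly chosen tree either is $\Gamma_t$ or has a size that is bounded in probability as $L\to\infty$. In particular, all other clusters contain a vanishing fraction of the trees.

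Each choice hits $\Gamma_t$ with probability bounded below. So the number of choices before $\Gamma_t$ is hit is bounded in probability. The same holds for the sizes of the chosen clusters and for the number of additional rings. With probability tending to one, these clusters are far from one another and from the additional rings. The round is then regular, and its drive tends to $a$ as $L\to\infty$.

The argument above also applies with this final drive, because failure was defined for all drives at once. The common main cluster it provides is macroscopic, so it is the one containing $\Gamma_t$. This completes the induction.

Every round contains at least one step. The size of $\Gamma_t$ gives statement (a). Proposition 8(i) and Lemma 9(c) give statement (b) for the first axis, and the other axes follow by symmetry. Renaming $\eta$ proves the theorem. ∎

## VI. SUMMARY AND CONCLUSIONS

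We have established two phases of the nonequilibrium percolation model of Refs. [5,6]. The stationary mean cluster size is bounded for $\rho<1/(2d+1)$ in every dimension. For $\rho=c/(2d)$ with $c>1$ and $d$ large, a random initial state remains homogeneous in the thermodynamic limit, with a spanning cluster containing a fraction close to $1-c^*/c$ of the trees. As $d\to\infty$, this fraction vanishes continuously and linearly at $c=1$.

On the square lattice, the simulated critical and striped regions together extend over a factor of about $1.5$ in density. In high dimensions, among densities of order $1/d$ and for a random initial state, they can occur only in a window around $1/(2d)$ whose relative width tends to zero. Equation (1) misses this because it neglects the clusters that survive a removal. Near $c=1$ these clusters are almost critical, and a small refill suffices to join them.

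Two properties drive the result. Removals lower the Dirichlet energy, so spatial variations of the density decay. In addition, a removal pushes the density less far below the threshold than it had been above, so regions with a common refill synchronize.

Theorem 2 takes $L\to\infty$ before the number of steps grows. We have not shown that the homogeneous state dominates the stationary measure at fixed $L$, nor that no other long-lived states exist. The required dimension is very large, and the proof does not decide whether stripes survive in a narrow window near $c=1$. For $d=2$ and $d=3$, only Theorem 1 applies.
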